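\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RSP}{\textbf{RSP}}
\newcommand{\RL}{\textsc{RecLink}}
\newcommand{\BR}{\textsc{Bridge}}
\newcommand{\RP}{\textsc{RobustPath}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ex}{\mathbb{E}}

\title{A Subpolynomial Approximation Algorithm for\\ Robust $s$--$t$ Path in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Robust $s$--$t$ Path} (\RSP) is a basic problem of robust optimization, with applications to route planning under uncertainty, fair routing, and dynamic programs with side constraints. An instance consists of a directed graph on $n$ vertices and $k$ non-negative cost functions on its edges. We seek an $s$--$t$ path whose largest cost is as small as possible. A polylogarithmic approximation is known in quasi-polynomial time. In polynomial time, the best known factor is $n^{\varepsilon}$ for constant $\varepsilon>0$, up to logarithmic factors, and it takes time $n^{O(1/\varepsilon)}$. Whether polynomial time suffices for a subpolynomial factor has been open.

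We show that it does. We give a randomized polynomial time algorithm for \RSP{} with approximation factor $2^{O(\sqrt{\log n\log\log\log n})}\log^2(2k)$, and derive a similar factor for Robust Bipartite Perfect Matching. The main component is \RL{}, which cuts the optimal path into pieces and approximates them recursively. It does not guess the endpoints of a piece. Instead, it guesses nearby vertices and pays for connecting paths that cost about as much as the piece. When many vertices are nearby, few guesses are needed. When few are nearby, the deeper levels of the recursion have few vertices to guess from. The running time is therefore polynomial although the recursion depth is not constant.
\end{abstract}

\section{Introduction}

This paper concerns \emph{Robust $s$--$t$ Path} (\RSP), also known as Min-Max Shortest Path and $\ell_\infty$-Shortest Path. The input is a directed graph $G=(V,E)$ with $n$ vertices, two vertices $s$ and $t$, and cost functions $c_1,\dots,c_k\colon E\to\mathbb{Z}_{\ge0}$. The task is to find an $s$--$t$ path $P$ that minimizes $\max_j c_j(P)$. We write $\OPT$ for the minimum. We also consider \emph{Robust Bipartite Perfect Matching}, in which the same objective is minimized over the perfect matchings of a bipartite graph.

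\RSP{} has been studied since the 1990s \cite{KY97,YY98}. If each cost function is a scenario, such as a possible state of traffic, then \RSP{} asks for the route with the best worst case. If each belongs to an agent, it asks for a common route that is fair to all agents \cite{LXZ24}. Moreover, the solutions of many dynamic programs are the paths of a state graph. An algorithm for \RSP{} allows one to add polynomially many packing constraints to such a program and satisfy them approximately \cite{BLR26}.

\paragraph*{Approximation Algorithms.}
A shortest path for the sum of the cost functions is a $k$-approximation \cite{ABV09}. Kasperski and Zieli\'nski \cite{KZ18} obtained an $\tilde O(\sqrt n)$-approximation from the flow relaxation, which has a polynomial integrality gap. Li, Xu, and Zhang \cite{LXZ24} gave an $O(\log n\log k)$-approximation in quasi-polynomial time. Bamas, Li, and Rohwedder \cite{BLR26} gave, for every $\varepsilon>0$, an approximation factor of $n^\varepsilon$ times logarithmic terms in time $n^{O(1/\varepsilon)}$, both for \RSP{} and for Robust Bipartite Perfect Matching. This is the best polynomial time guarantee known to us for either problem. The known hardness results are only polylogarithmic \cite{KZ09,CMM26}.

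\paragraph*{Subpolynomial Factors in Polynomial Time.}
The trade-off between a factor of $n^\varepsilon$ and a running time of $n^{O(1/\varepsilon)}$ is typical of recursive algorithms that guess a vertex at every level. The depth must be constant for the time to be polynomial, and constant depth leaves a polynomial factor. Very recently, Rohwedder \cite{R26} overcame this trade-off for Submodular Orienteering, with a $2^{O(\sqrt{\log n\log\log n})}$-approximation in polynomial time. He names \RSP{} and Robust Bipartite Perfect Matching among the problems that exhibit the same gap. Orienteering is a maximization problem, so an algorithm may give up the reward of parts of the optimal path. In \RSP{}, every part must be replaced by a path that is cheap under all $k$ functions. This leads to the question that we answer: \emph{does \RSP{} have a polynomial time $n^{o(1)}$-approximation algorithm?}

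\subsection{Our Contributions}

The answer is yes, whenever $\log k=n^{o(1)}$.

\begin{theorem}\label{thm:main}
There is a randomized polynomial time algorithm for \RSP{} that, with probability at least $\frac12$, returns an $s$--$t$ path $P$ with
\[
\max_j c_j(P)\le 2^{O(\sqrt{\log n\log\log\log n})}\log^2(2k)\cdot\OPT .
\]
\end{theorem}

The success probability can be raised by repeating the algorithm and keeping the best path. For polynomially many cost functions, the factor is asymptotically smaller than $n^\varepsilon$ for every constant $\varepsilon>0$, and the exponent of the running time is an absolute constant. The theorem does not reach a polylogarithmic factor; whether that is possible in polynomial time remains open. Our second result follows from the first by repeated augmentation.

\begin{theorem}\label{thm:matching}
There is a randomized polynomial time algorithm for Robust Bipartite Perfect Matching that, with probability at least $\frac12$, achieves approximation factor $2^{O(\sqrt{\log n\log\log\log n})}\log^4(2k)$.
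\end{theorem}

\paragraph*{Our Algorithmic Framework.}
We use two algorithms. The first, \RL{}, is deterministic. Given a branching parameter $q$, it recurses to depth $d=\lceil\log n/\log q\rceil$ and builds a distribution over $s$--$t$ walks whose expected costs are at most $g^d\cdot O(\OPT)$, where $g=O(\log(2d))$. It makes only $q^{O(d)}n^8$ recursive calls, which is polynomial in $n$ and $q$ (Theorem~\ref{thm:RL}). The second, \RP{}, samples one walk from this distribution and loses a further factor $O(dq\log(2k))$ (Theorem~\ref{thm:RP}). Balancing $g^d$ against $q$ gives Theorem~\ref{thm:main}.

\subsection{Technical Overview}

Our recursion resembles the framework of Cervenjak, Gan, Kakimura, Umboh, and Wirth \cite{CGKUW26} for Connected Submodular Maximization. They cut the optimal tree into pieces, guess the root of a piece, approximate the piece by a subroutine or a recursive call, and attach the result by a connecting path. When the pieces are as large as the radius of the tree, a connecting path costs no more than the size allowed for a piece, so all connecting paths together lose only a constant factor. Their recursion tries every vertex as a root and thus takes time $n^{\Theta(d)}$ at depth $d$. We also pay for connecting paths, but for a different purpose. Since connecting paths are affordable, \emph{a guess need not lie on the optimal solution}. It only has to be within about one piece of it.

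\paragraph*{\RL.}
Scale the costs so that $\OPT\le1$, and cut the optimal path into $q$ pieces. Suppose that, for the endpoints of each piece, we have a random walk whose expected costs are all at most $\kappa$. We call such a pair of endpoints a \emph{link}. Concatenating links gives expected cost $q\kappa$, which is too much. Multiplicative weights reduces this to $O(\kappa)$: we repeatedly combine the cost functions into one, and ask the recursion for links that are also cheap under that function. The difficulty is that the weights depend on the two endpoints of the whole path. Trying all endpoints multiplies the number of calls by $n^2$ at each level.

We therefore run multiplicative weights only between selected \emph{centers}. The \emph{diamond} of a piece consists of the vertices through which we can detour, from the start of the piece to its end, using a constant number of links. Any vertex of the diamond can serve as a center. If the diamonds of the first and last pieces contain a $1/\theta$ fraction of the candidate vertices, a hitting set supplies about $\theta$ centers. If the diamonds of the pieces in between contain at most a $1/\theta$ fraction, then two levels further down there are $\theta$ times fewer candidates. The number of guesses then telescopes.

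Two points need care. First, the diamonds along the path have different sizes. We cut the path at $O(\log(2d))$ pieces so that, in each resulting section, the two end diamonds are roughly the largest. Second, links are computed by the algorithm itself, and they change when a cost function is added. We allow a call to use only pairs that its parent has already linked, which keeps the later candidates inside the earlier diamonds.

\paragraph*{\RP.}
The output of \RL{} is a nested sequence of random choices. Each choice selects a concatenation of $O(q)$ links, so it affects the expected cost by at most $O(q\kappa)$. An exponential moment bound shows that these effects add over the $d$ levels. We therefore pay the factor $q$ once, and not at every level. This style of rounding is known \cite{GKR00,LXZ24,BLR26}; our contribution is to compute such a distribution in polynomial time at non-constant depth.

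\subsection{Paper Structure}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:RL} describes and analyzes \RL{}, and Section~\ref{sec:RP} uses it to prove both main theorems. Sections~\ref{sec:related} and~\ref{sec:con} contain related work and conclusions.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the base-2 logarithm. We assume that $t$ is reachable from $s$ and, by adding isolated vertices, that $n\ge16$. A \emph{cost function} is a map $c\colon E\to\mathbb{Q}_{\ge0}$, and the cost $c(W)$ of a walk $W$ counts edges with multiplicity. Given a collection $C$ of cost functions, an edge or path is \emph{light for $C$} if its cost is at most $1$ under every $c\in C$.

\paragraph*{Parameters.}
Fix an integer $q\ge\log(n+k)$, so that $q\ge4$. Define
\[
d=\left\lceil\frac{\log n}{\log q}\right\rceil,\qquad J=1+\lfloor\log d\rfloor,\qquad g=44(2J+9),\qquad \kappa_i=g^i .
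\]
Let $\theta_0=1$, and let $\theta_j=q^{2^{j-1}}$ for $j\ge1$. We will use the following consequences:
\begin{equation}\label{eq:params}
n\le q^d<qn,\qquad J+1\le q,\qquad \log(k+d)\le q,\qquad \theta_{J+1}>n,\qquad 2\theta_j\le\theta_{j+1}\le q\theta_j^2 .
\end{equation}
The second holds because $d\le q$ and $2+\log q\le q$. The fourth holds because $2^J>d$.

\paragraph*{Plans.}
A \emph{plan} from $u$ to $v$ describes a random $u$--$v$ walk. It takes one of three forms.
\begin{itemize}
\item A \emph{basic plan} is a single edge from $u$ to $v$, or the empty walk if $u=v$.
\item A \emph{chain} is a sequence of plans with matching endpoints, called its \emph{parts}. We sample the parts independently and concatenate the walks.
\item A \emph{mixture} is a list of plans from $u$ to $v$, called its \emph{options}. We choose one option uniformly at random and sample it.
\end{itemize}
Let $c(\Pi)$ denote the expected cost of the walk sampled from $\Pi$. It is the sum over the parts of a chain and the average over the options of a mixture. The \emph{height} of a plan is the largest number of mixtures nested inside one another in it.

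\begin{definition}[$i$-plan]\label{def:plan}
A plan $\Pi$ is an \emph{$i$-plan for $C$} if:
\begin{enumerate}
\item[(P1)] $c(\Pi)\le\kappa_i$ for all $c\in C$;
\item[(P2)] $\Pi$ has height at most $i$, and every option $\Pi'$ of every mixture in $\Pi$ has $c(\Pi')\le11q\kappa_i$ for all $c\in C$;
\item[(P3)] every walk that $\Pi$ can produce has at most $q^{5i}$ edges.
\end{enumerate}
\end{definition}

A light edge is a $0$-plan. An $i$-plan remains one if we increase $i$ or remove functions from $C$.

\paragraph*{Hierarchies and Diamonds.}
All relations in this paper are subsets of $V\times V$ that contain every pair $(v,v)$. For a relation $R$, let $R^a$ consist of the pairs joined by at most $a$ steps of $R$. A \emph{hierarchy} is a sequence of relations $(A_0,\dots,A_\ell)$ with $A_{i-1}^4\subseteq A_i$ for all $i\ge1$. In particular, the sequence is increasing. The \emph{diamond} of $(x,x')$ in $R$ is
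\[
\Delta_R(x,x')=\{v\in V : (x,v)\in R^4\text{ and }(v,x')\in R^4\}.
\]

\paragraph*{Choosing Centers.}
Let $U\subseteq V$. The \emph{class} of a non-empty set $D\subseteq U$ is the integer $j$ with $\theta_j\le|U|/|D|<\theta_{j+1}$. By \eqref{eq:params}, it lies in $\{0,\dots,J\}$. Larger sets have smaller classes.

\begin{lemma}[Centers]\label{lem:centers}
Given at most $n^2$ non-empty subsets of $U$, we can compute in polynomial time sets $X_0\subseteq\dots\subseteq X_J\subseteq U$ such that $X_j$ meets every given set of class at most $j$, and $|X_j|\le6q^2\theta_j^2$.
\end{lemma}

\begin{proof}
Every set of class $j$ has more than $|U|/\theta_{j+1}$ elements. Hence, in any family of such sets, some vertex meets more than a $1/\theta_{j+1}$ fraction. Choosing such vertices greedily, we meet all sets of class $j$ within $\lceil2\theta_{j+1}\ln n\rceil\le3\theta_{j+1}\log n$ steps. Let $X_j$ contain the vertices chosen for classes $0,\dots,j$. By \eqref{eq:params}, $|X_j|\le6\theta_{j+1}\log n\le6q^2\theta_j^2$.
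\end{proof}

\section{\RL: Recursive Linking Algorithm}\label{sec:RL}

Algorithm~\ref{alg:RL} gives the pseudocode of \RL{}, and Algorithm~\ref{alg:BR} that of its subroutine \BR{}. Their guarantees appear in Theorem~\ref{thm:RL}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\RL$(\ell,C,A,U,m)$}\label{alg:RL}
\KwIn{$\ell\ge0$: level, $C$: cost functions, $A=(A_0,\dots,A_\ell)$: hierarchy of permitted pairs, $U\neq\varnothing$: candidate centers, $m\ge1$: size bound.}
\KwOut{A hierarchy $(R_0,\dots,R_\ell)$, with a stored $i$-plan for each pair in $R_i$.}
$R_0\gets$ all pairs $(v,v)$, and all $(u,v)\in A_0$ joined by an edge that is light for $C$; store the empty walk or such an edge\;
\For{$i=1,\dots,\ell$}{
  $X_0,\dots,X_J\gets$ Lemma~\ref{lem:centers} applied to the non-empty sets $\Delta_{R_{i-1}}(x,x')\cap U$, for $x,x'\in V$\;
  $\mathcal B\gets\varnothing$\;
  \For{each $j$ with $\theta_j\le|U|$, and all $u,u'\in X_j$\label{line:loop}}{
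    $U'\gets\{v\in U:(u,v)\in A_\ell^2\text{ and }(v,u')\in A_\ell^2\}$\;
    \If{$1\le|U'|\le m$\label{line:test}}{
      add the plan \BR$(i,C,(R_0,\dots,R_{i-1}),u,u',U',|U|/\theta_j)$ to $\mathcal B$, unless the call fails\;
    }
  }
  $R_i\gets$ all pairs in $A_i$ joined by a chain of at most $2J+9$ parts, each a stored plan of $R_{i-1}$ or a plan in $\mathcal B$; store one such chain\label{line:Ri}\;
}
\KwRet{$(R_0,\dots,R_\ell)$}\;
\end{algorithm}

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\BR$(i,C,(R_0,\dots,R_{i-1}),u,u',U',m')$}\label{alg:BR}
\KwOut{A plan from $u$ to $u'$, or failure.}
$L(c)\gets0$ for all $c\in C$\;
\For{$\tau=1,\dots,q^2$}{
  $\lambda_c\gets2^{\lfloor L(c)\rfloor}/\sum_{c'\in C}2^{\lfloor L(c')\rfloor}$ for all $c\in C$, and $\bar c\gets\sum_{c\in C}\lambda_c\,c$\;
  $(R'_0,\dots,R'_{i-1})\gets$ \RL$(i-1,\ C\cup\{q\bar c\},\ (R_0,\dots,R_{i-1}),\ U',\ m')$\label{line:rec}\;
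  $\Pi_\tau\gets$ a chain from $u$ to $u'$ minimizing $\bar c$, among chains of at most $3q+8$ parts, each an edge that is light for $C$ or a stored plan of $R_{i-1}$ or $R'_{i-1}$\label{line:chain}\;
  \lIf{no such chain exists or $\bar c(\Pi_\tau)>11\kappa_{i-1}$}{fail\label{line:fail}}
  $L(c)\gets L(c)+c(\Pi_\tau)/(11q\kappa_{i-1})$ for all $c\in C$\;
}
\KwRet{the mixture with options $\Pi_1,\dots,\Pi_{q^2}$}\;
\end{algorithm}

\subsection{Overview of \RL}

The pairs in $R_i$ are the links of level $i$. They stand in for light paths with at most $q^i$ edges. To pass from $R_{i-1}$ to $R_i$, \RL{} chooses centers that meet all non-empty diamonds, runs \BR{} between pairs of centers, and concatenates a few of the resulting plans.

\BR{} is a multiplicative weights procedure \cite{PST95}. In each iteration it forms a weighted average $\bar c$ of the cost functions and passes $q\bar c$ to the recursion as one more cost function. The recursive links thus have $\bar c$-cost at most $\kappa_{i-1}/q$, so $O(q)$ of them can be concatenated cheaply.

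The inputs $A$, $U$, and $m$ serve to limit the number of calls. A call chooses its centers from $U$, and it passes on only candidate sets of size at most $m$. It is responsible only for the following paths.

\begin{definition}[Target]\label{def:target}
A path $Q$, possibly without edges, is a \emph{target} of the call \RL$(\ell,C,A,U,m)$ if:
\begin{enumerate}
\item[(T1)] $Q$ is light for $C$, has at most $q^\ell$ edges, and has all its vertices in $U$;
\item[(T2)] for every $i\le\ell$, the endpoints of every subpath of $Q$ with at most $q^i$ edges form a pair in $A_i$;
\item[(T3)] there are vertices $y,y'$ with $|\Delta_{A_\ell}(y,y')\cap U|\le m$ such that $(y,x)\in A_\ell$ and $(x,y')\in A_\ell$ for every vertex $x$ of $Q$.
\end{enumerate}
\end{definition}

Every subpath of a target is a target of the same call.

\subsection{Analysis of \RL}

Parts (a), (b), and (c) of the next theorem are proved in Lemmas~\ref{lem:sound}, \ref{lem:complete}, and~\ref{lem:time}, respectively.

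\begin{theorem}\label{thm:RL}
Consider a call \RL$(\ell,C,A,U,m)$ with $\ell\le d$ and $|C|+\ell\le k+d$.
\begin{enumerate}
\item[(a)] Its output is a hierarchy with $R_i\subseteq A_i$, and each stored plan of $R_i$ is an $i$-plan for $C$.
\item[(b)] For every $i\le\ell$, the endpoints of every target with at most $q^i$ edges form a pair in $R_i$.
\item[(c)] It generates at most $q^{11\ell}|U|^4m^4$ calls to \RL{}, including itself, and its running time is polynomial in this number, $q$, and the size of its input.
\end{enumerate}
\end{theorem}

\paragraph*{Analysis Notation for \RL.}
A \emph{child} of a call is a call made in Line~\ref{line:rec} of one of its \BR{} calls. A child has a smaller level and one more cost function. It therefore inherits the hypotheses of Theorem~\ref{thm:RL}, and $\log|C|\le q$ holds in every call by \eqref{eq:params}. We prove (a) and (b) by induction on $\ell$ and, within a call, on $i$.

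\paragraph*{Expected Costs of \RL.}

\begin{lemma}\label{lem:sound}
Theorem~\ref{thm:RL}(a) holds.
\end{lemma}

\begin{proof}
The statement about $R_0$ is immediate. Let $i\ge1$ and write $\kappa=\kappa_{i-1}$. Line~\ref{line:Ri} gives $R_i\subseteq A_i$. It also gives $R_{i-1}^4\subseteq R_i$, because $R_{i-1}^4\subseteq A_{i-1}^4\subseteq A_i$.

Consider a call to \BR{} that does not fail. By induction, every part of every chain $\Pi_\tau$ is an $(i-1)$-plan for $C$. Hence
\begin{equation}\label{eq:width}
c(\Pi_\tau)\le(3q+8)\kappa\le11q\kappa\qquad\text{for all }c\in C .
\end{equation}
Let $\Phi=\sum_{c\in C}2^{L(c)}$. In iteration $\tau$, the value $L(c)$ grows by $\delta_c=c(\Pi_\tau)/(11q\kappa)$, which lies in $[0,1]$ by \eqref{eq:width}. We have $2^{\delta_c}\le1+\delta_c$. At the start of the iteration we also have $2^{L(c)}\le2\cdot2^{\lfloor L(c)\rfloor}\le2\lambda_c\Phi$. So $\Phi$ increases by at most
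\[
2\Phi\sum_{c\in C}\lambda_c\delta_c=\frac{2\Phi\,\bar c(\Pi_\tau)}{11q\kappa}\le\frac{2\Phi}{q},
\]
where the inequality holds by the test in Line~\ref{line:fail}. After $q^2$ iterations, $\Phi\le|C|e^{2q}\le2^{4q}$, so $L(c)\le4q$ for all $c$. The returned mixture therefore has expected cost
\[
\frac1{q^2}\sum_\tau c(\Pi_\tau)=\frac{11q\kappa\,L(c)}{q^2}\le44\kappa .
\]

A chain stored in Line~\ref{line:Ri} thus has expected costs at most $(2J+9)\cdot44\kappa=\kappa_i$, which is (P1). \BR{} adds one level of mixtures, whose options satisfy \eqref{eq:width}, which gives (P2). Finally, the sampled walks have at most $(2J+9)(3q+8)\,q^{5(i-1)}\le20q^2\cdot q^{5(i-1)}\le q^{5i}$ edges, which is (P3).
\end{proof}

\paragraph*{Partitioning the Optimal Solution for \RL.}
We cut a target into pieces, and record the class of the diamond of each piece. The next lemma selects the pieces at which we detour through a center.

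\begin{lemma}\label{lem:marks}
Let $j_1,\dots,j_p\in\{0,\dots,J\}$. Mark an index if its value is strictly smaller than all earlier values, or strictly smaller than all later values. Then $1$ and $p$ are marked, and at most $2J+2$ indices are marked. If $a<b$ are consecutive marked indices, then $j_f\ge\max\{j_a,j_b\}$ whenever $a<f<b$.
\end{lemma}

\begin{proof}
The indices $1$ and $p$ are marked vacuously. Indices marked for the same reason have distinct values, so there are at most $2(J+1)$ marks.

Suppose that $j_f<j_a$ for some $f$ with $a<f<b$, and take the first such $f$. Then $j_f$ is smaller than all of $j_a,\dots,j_{f-1}$. As $f$ is unmarked, some index before $a$ has value at most $j_f$. So $a$ has a smaller value on each side, although it is marked. This contradiction shows that $j_f\ge j_a$. The bound $j_f\ge j_b$ is symmetric.
\end{proof}

\paragraph*{Linking the Targets.}

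\begin{lemma}\label{lem:complete}
Theorem~\ref{thm:RL}(b) holds.
\end{lemma}

\begin{proof}
For $i=0$, the target is a vertex or a light edge, and its endpoints form a pair in $A_0$ by (T2). So they form a pair in $R_0$.

Let $i\ge1$, and let $Q$ be a target with at most $q^i$ edges. As $R_{i-1}\subseteq R_i$, we may assume that it has more than $q^{i-1}$ edges. Cut $Q$ into consecutive pieces $Q_1,\dots,Q_p$, with $2\le p\le q$, each having at most $q^{i-1}$ edges. Let $Q_f$ run from $x_{f-1}$ to $x_f$. By induction,
\begin{equation}\label{eq:sub}
\text{the endpoints of every subpath of a piece form a pair in }R_{i-1}.
\end{equation}
In particular, the set $D_f=\Delta_{R_{i-1}}(x_{f-1},x_f)\cap U$ contains $x_f$. Let $j_f$ be its class, and choose a center $u_f\in D_f\cap X_{j_f}$. By the definition of a diamond,
\begin{equation}\label{eq:conn}
(x_{f-1},u_f),\ (u_f,x_f)\ \in\ R_{i-1}^4\ \subseteq\ A_i\ \subseteq\ A_\ell .
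\end{equation}
Mark indices as in Lemma~\ref{lem:marks}.

\begin{claim}\label{claim:bridge}
For all consecutive marked indices $a<b$, the set $\mathcal B$ contains a plan from $u_a$ to $u_b$.
\end{claim}

The claim implies the lemma. By \eqref{eq:conn}, four stored plans of $R_{i-1}$ suffice to go from $x_0$ to $u_1$, and four more to go from $u_p$ to $x_p$. At most $2J+1$ plans of $\mathcal B$ lead from $u_1$ to $u_p$. Since $(x_0,x_p)\in A_i$ by (T2), Line~\ref{line:Ri} puts $(x_0,x_p)$ in $R_i$.

To prove the claim, let $j=\max\{j_a,j_b\}$. Then $\theta_j\le|U|$ and $u_a,u_b\in X_j$, so the loop in Line~\ref{line:loop} considers $j$ with $(u,u')=(u_a,u_b)$. Let $S$ be the subpath of $Q$ from $x_a$ to $x_{b-1}$. It consists of the pieces $Q_f$ with $a<f<b$, and is a single vertex if $b=a+1$. We proceed in three steps.

\medskip\noindent\emph{Step 1: $U'$ contains the vertices of $S$ and passes the test in Line~\ref{line:test}.}
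Let $x$ be a vertex of $S$. The pairs $(x_a,x)$ and $(x,x_{b-1})$ lie in $A_\ell$ by (T2). The pairs $(u_a,x_a)$ and $(x_{b-1},u_b)$ lie in $A_\ell$ by \eqref{eq:conn}. Hence $x\in U'$, and $U'$ is not empty.

Now take $y,y'$ from (T3), and let $v\in U'$. The pairs $(y,x_{a-1})$ and $(x_{a-1},u_a)$ lie in $A_\ell$, and $(u_a,v)\in A_\ell^2$. So $(y,v)\in A_\ell^4$. Likewise, $(v,u_b)\in A_\ell^2$, and $(u_b,x_b)$ and $(x_b,y')$ lie in $A_\ell$. So $(v,y')\in A_\ell^4$. Thus $U'\subseteq\Delta_{A_\ell}(y,y')\cap U$, and $|U'|\le m$. It follows that \BR{} is called, with $m'=|U|/\theta_j$.

\medskip\noindent\emph{Step 2: cheap subpaths are targets of the child.}
Fix an iteration of this call to \BR{}. Let $Q'$ be a subpath of a piece $Q_f$ with $a<f<b$, and suppose that $\bar c(Q')\le1/q$. We check that $Q'$ is a target of the child in Line~\ref{line:rec}.

The path $Q'$ is light for $C\cup\{q\bar c\}$, has at most $q^{i-1}$ edges, and lies in $U'$ by Step~1. This is (T1). The hierarchy of the child is $(R_0,\dots,R_{i-1})$, so (T2) is the induction hypothesis for the current call. For (T3), use the vertices $x_{f-1}$ and $x_f$. The required pairs lie in $R_{i-1}$ by \eqref{eq:sub}. Lemma~\ref{lem:marks} gives $j_f\ge j$, so
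\[
|\Delta_{R_{i-1}}(x_{f-1},x_f)\cap U'|\le|D_f|\le|U|/\theta_{j_f}\le m' .
\]
By induction on the level, the endpoints of $Q'$ form a pair in $R'_{i-1}$. By Lemma~\ref{lem:sound}, applied to the function $q\bar c$, the stored plan for this pair has $\bar c$-cost at most $\kappa_{i-1}/q$.

\medskip\noindent\emph{Step 3: the iteration does not fail.}
Since $S$ is light for $C$ and $\bar c$ is a convex combination of $C$, we have $\bar c(S)\le1$. Split each piece in $S$ as follows. Remove its longest prefix of $\bar c$-cost at most $1/q$, which may have no edges. If anything remains, remove the next edge and repeat. Each removed edge has $\bar c$-cost more than $1/q$ together with the prefix before it. So fewer than $q$ edges are removed in total, and there are at most $2q$ prefixes.

Replace each prefix by its plan from Step~2, and keep the removed edges, which are light for $C$. Using \eqref{eq:conn}, put at most four stored plans of $R_{i-1}$ in front to connect $u_a$ to $x_a$, and at most four behind to connect $x_{b-1}$ to $u_b$. The result is a chain from $u_a$ to $u_b$ of the kind allowed in Line~\ref{line:chain}. Its $\bar c$-cost is at most
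\[
2q\cdot\frac{\kappa_{i-1}}q+1+8\kappa_{i-1}\le11\kappa_{i-1}.
\]
Hence no iteration fails. This proves the claim and the lemma.
\end{proof}

\paragraph*{Running Time of \RL.}

\begin{lemma}\label{lem:time}
Theorem~\ref{thm:RL}(c) holds.
\end{lemma}

\begin{proof}
We bound the number of calls by induction on $\ell$. For $\ell=0$ there is one call. Let $\ell\ge1$, and fix $i$ and $j$. By Lemma~\ref{lem:centers}, these values produce at most $|X_j|^2q^2\le36q^6\theta_j^4$ children. Each child has level $i-1$, a candidate set of size between $1$ and $m$, and size bound $|U|/\theta_j\ge1$. Together, they generate at most
\[
36q^6\theta_j^4\cdot q^{11(i-1)}\,m^4\left(\frac{|U|}{\theta_j}\right)^4=36q^6\cdot q^{11(i-1)}|U|^4m^4
\]
calls. Note that $\theta_j$ has cancelled. There are at most $J+1\le q$ values of $j$, and the sum over $i$ is geometric. The total is therefore at most
\[
1+72q^7\cdot q^{11(\ell-1)}|U|^4m^4\le q^{11\ell}|U|^4m^4,
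\]
since $q^4\ge73$.

We store a plan by pointers to its parts or options, together with its expected costs. Line~\ref{line:Ri} of \RL{} is then a reachability computation, and Line~\ref{line:chain} of \BR{} is a shortest path computation with a bounded number of hops. Thus each call does polynomial work apart from its children. The numbers have polynomial size: $L(c)\le q^2$ throughout, so the weights $\lambda_c$ have a common denominator of $O(q^2)$ bits; at most $d$ cost functions are added along a branch of the recursion; and mixtures of $q^2$ options are nested at most $d$ deep.
\end{proof}

\section{\RP: Sampling Algorithm}\label{sec:RP}

Algorithm~\ref{alg:RP} turns the output of \RL{} into a path. Its guarantee is Theorem~\ref{thm:RP}, and Section~\ref{sec:matching} applies it to matchings.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\RP}\label{alg:RP}
\KwIn{An instance of \RSP{} with $\OPT\ge1$, and an integer $q\ge\log(n+k)$.}
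\For{$B=1,2,4,\dots$, while $B\le2n\max_{j,e}c_j(e)$}{
  $(R_0,\dots,R_d)\gets$ \RL$(d,\ \{c_1/B,\dots,c_k/B\},\ (V\times V,\dots,V\times V),\ V,\ n)$\;
  \If{$(s,t)\in R_d$}{
    sample a walk from the stored plan for $(s,t)$, and delete cycles to get a path $P_B$\;
  }
}
\KwRet{a path $P_B$ minimizing $\max_jc_j(P_B)$}\;
\end{algorithm}

\subsection{Overview of \RP}

\RP{} guesses $\OPT$ up to a factor of two and scales the costs accordingly. It calls \RL{} with all pairs permitted and all vertices as candidates, so that an optimal path is a target. It then samples the resulting plan, which is the only random step. The case $\OPT=0$ is handled beforehand, by searching among the edges whose costs are all zero.

\subsection{Analysis of \RP}

\begin{theorem}\label{thm:RP}
\RP{} runs in time polynomial in $q$ and the input size. With probability at least $\frac12$, it returns a path $P$ with $\max_jc_j(P)\le88\,dq\,g^d\ln(4k)\cdot\OPT$.
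\end{theorem}

The proof rests on the following exponential moment bound.

\begin{lemma}\label{lem:mgf}
Let $c$ be a cost function, let $M>0$, and let $\eta=1/(4dM)$. Let $\Pi$ be a plan of height at most $h\le d$ in which every option $\Pi'$ of every mixture has $c(\Pi')\le M$. Then a walk $W$ sampled from $\Pi$ satisfies
\[
\Ex\big[e^{\eta c(W)}\big]\le\exp\big(\eta\,(1+h/d)\,c(\Pi)\big).
\]
\end{lemma}

\begin{proof}
We use induction on the structure of $\Pi$. A basic plan is deterministic, so the bound holds. For a chain, multiply the bounds for its independently sampled parts.

Let $\Pi$ be a mixture, and put $\gamma=1+(h-1)/d\le2$. Its options $\Pi'$ have height at most $h-1$ and satisfy $\eta\gamma c(\Pi')\le2\eta M\le1$. We apply the induction hypothesis and the inequality $e^z\le1+z+z^2$ for $z\in[0,1]$. Averaging over the options gives
\[
\Ex\big[e^{\eta c(W)}\big]\le\Ex_{\Pi'}\big[e^{\eta\gamma c(\Pi')}\big]\le1+\eta\gamma\,c(\Pi)\,(1+\eta\gamma M)\le\exp\big(\eta\,(\gamma+\eta\gamma^2M)\,c(\Pi)\big).
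\]
Finally, $\eta\gamma^2M\le1/d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RP}]
By Theorem~\ref{thm:RL}(c) and \eqref{eq:params}, each value of $B$ generates at most $(qn)^{11}n^8$ calls. By (P3), a sampled walk has at most $(qn)^5$ edges. So the running time is polynomial.

Consider the value of $B$ with $\OPT\le B<2\,\OPT$. An optimal path is light for the scaled functions and has fewer than $n\le q^d$ edges. Conditions (T2) and (T3) hold trivially, so it is a target. By Theorem~\ref{thm:RL}, $(s,t)\in R_d$, and the stored plan $\Pi$ is a $d$-plan.

Apply Lemma~\ref{lem:mgf} to $c=c_j/B$, with $M=11q\kappa_d$ and hence $\eta=1/(44dq\kappa_d)$. Since $c(\Pi)\le\kappa_d$, we get $\Ex[e^{\eta c(W)}]\le e^{2\eta\kappa_d}\le2$. By Markov's inequality, $c(W)\ge\ln(4k)/\eta$ has probability at most $1/(2k)$. So, with probability at least $\frac12$, all $k$ original costs of $W$ are at most $44dq\kappa_d\ln(4k)\cdot B$. Deleting cycles increases no cost.
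\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Lambda=\sqrt{\log n\log\log\log n}$, and run \RP{} with
\[
q=\big\lceil\max\{2^\Lambda,\ \log(n+k)\}\big\rceil .
\]
Then $q=O(n+k)$, so the running time is polynomial. We have $d\le\log n/\Lambda+1$ and $\log g=O(\log\log\log n)$, so $g^d=2^{O(\Lambda)}$. Also $d=2^{O(\Lambda)}$ and $q\le2^{O(\Lambda)}\log(2k)$. The factor in Theorem~\ref{thm:RP} is therefore $2^{O(\Lambda)}\log^2(2k)$.
\end{proof}

\subsection{Approximation for Robust Bipartite Perfect Matching}\label{sec:matching}

Bamas et al.\ \cite{BLR26} obtain their result for matchings as an application of their rounding framework. We claim no novelty for the augmentation argument below, and include it to keep the paper self-contained.

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
An optimum of zero is detected by an ordinary matching computation. Otherwise, we try all powers of two as $B$ and return the best matching found. Consider the value with $\OPT\le B<2\,\OPT$, and let $N^*$ be an optimal matching. We start with $N=\varnothing$ and enlarge $N$ in phases.

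Suppose that $N$ leaves $\delta\ge1$ left vertices exposed. Form the residual digraph: edges outside $N$ point from left to right and keep their costs, and edges of $N$ point from right to left and cost zero. Take $\delta$ copies of it and new vertices $z_0,\dots,z_\delta$. Add arcs of zero cost from $z_{a-1}$ to the exposed left vertices of copy $a$, and from the exposed right vertices of copy $a$ to $z_a$. For each vertex $v$ of the bipartite graph, add a new cost function that charges $B$ on every arc entering a copy of $v$.

The symmetric difference of $N$ and $N^*$ contains $\delta$ vertex-disjoint augmenting paths, and their edges outside $N$ belong to $N^*$. Using one in each copy gives a $z_0$--$z_\delta$ path whose costs are all at most $B$. The new instance has $O(n^2)$ vertices and $k+n$ cost functions. So Theorem~\ref{thm:main}, repeated $O(\log n)$ times, finds with probability at least $1-1/(2n)$ a $z_0$--$z_\delta$ path whose costs are all at most $\alpha B$, where $\alpha\ge1$ and $\alpha=2^{O(\Lambda)}\log^2(2k)$.

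This path yields $\delta$ augmenting paths such that every vertex lies on at most $\alpha$ of them. Let $F$ be their union, so that each original cost of $F$ is at most $\alpha B$. Sending $1/\alpha$ units along each path gives a flow of value $\delta/\alpha$ in $F$ that respects unit vertex capacities. By integrality of maximum flows, we can find at least $\delta/\alpha$ vertex-disjoint augmenting paths in $F$. We augment along them, which raises each cost of $N$ by at most $\alpha B$.

There are at most $n$ phases, so all of them succeed with probability at least $\frac12$. In that case each phase multiplies $\delta$ by at most $1-1/\alpha$, and $N$ is perfect after at most $\lceil\alpha\ln n\rceil$ phases. Its costs are then at most $2\alpha\lceil\alpha\ln n\rceil\cdot\OPT=2^{O(\Lambda)}\log^4(2k)\cdot\OPT$.
\end{proof}

\section{Related Work}\label{sec:related}

\paragraph*{Variants of Robust $s$--$t$ Path.}
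For constant $k$, \RSP{} is NP-hard but has a fully polynomial time approximation scheme \cite{YY98,ABV09}. Li et al.\ \cite{LXZ24} obtain polylogarithmic factors in polynomial time on restricted graphs, including those of bounded treewidth. Makarychev, Ovsiankin, and Tani \cite{MOT24} replace the maximum by an $\ell_p$-norm. They give polylogarithmic approximations in polynomial time on series-parallel graphs and in quasi-polynomial time on general graphs.

\paragraph*{Hardness Results.}
Kasperski and Zieli\'nski \cite{KZ09} ruled out a $\log^{1-\varepsilon}k$-approximation for \RSP{} unless NP has quasi-polynomial time algorithms. Carlson, Makarychev, and Mosenzon \cite{CMM26} raised the hardness factor to $\tilde\Omega(\log^2n)$, which nearly matches the quasi-polynomial time algorithm of Li et al.

\paragraph*{Recursive Greedy Algorithms and Submodular Orienteering.}
Recursions that guess intermediate vertices were used by Charikar et al.\ \cite{CCC99} for Directed Steiner Tree and by Chekuri and P\'al \cite{CP05} for Submodular Orienteering. The recursion of Cervenjak et al.\ \cite{CGKUW26}, from which we take the division into $q$ pieces and which also charges connecting paths to pieces, belongs to this line. For Submodular Orienteering in polynomial time, Rohwedder and Zenklusen \cite{RZ26} gave an $O(n^\varepsilon)$-approximation, and Rohwedder \cite{R26} then obtained a subpolynomial factor through a decomposition into rooted subgraphs. The latter result is the closest in spirit to ours, and it motivated the question studied here. We do not use it.

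\paragraph*{Volume Arguments.}
Bartal and Mendel \cite{BM04} keep a recursion on overlapping subsets of a metric space polynomial in size by comparing the volumes of nested balls. Shortcut constructions for directed reachability \cite{F18,JLS19} choose pivots that either bridge a path or shrink the set of vertices relevant to it. Our treatment of diamonds draws on both ideas. The difference is that we cannot use distances or reachability in $G$, since an arbitrary connecting path may be expensive. Our diamonds are defined by the plans that the recursion has already found.

\paragraph*{\RL{} Compared to Earlier Algorithms for \RSP.}
The algorithms of Li et al.\ \cite{LXZ24} and Bamas et al.\ \cite{BLR26} solve a linear program over a tree of subproblems and round it from the top down. Like ours, their rounding relies on the expected costs of every subproblem being bounded. Their tree branches on all choices of intermediate vertices, so its size is $n^{\Theta(d)}$ at depth $d$. \RL{} branches only on centers and explores $q^{O(d)}n^8$ subproblems. The price is that the bound on the expected costs grows by the factor $g$ at each level.

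\section{Conclusions}\label{sec:con}

We gave a polynomial time algorithm for Robust $s$--$t$ Path with approximation factor $2^{O(\sqrt{\log n\log\log\log n})}\log^2(2k)$, and a corresponding algorithm for Robust Bipartite Perfect Matching. Both improve on the previous $n^\varepsilon$-type factors. The key step is to let short connecting paths absorb the error of an inexact guess, so that the number of guesses telescopes over the recursion.

The main remaining question is whether \RSP{} has a polylogarithmic approximation in polynomial time. Our analysis cannot give one, because each level uses several connecting paths whose costs may concentrate on the same function. It would also be interesting to extend the algorithm to $\ell_p$-norms, and to reduce the large exponent in its running time.

\end{document}
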